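\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\low}{\underline{v}}

\title{One Linear Program Shows that Optimal Dynamic Auctions\\ Maximize Virtual Welfare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a seller who auctions one item per period to buyers whose values are independent across buyers and over time. Mirrokni, Paes Leme, Tang and Zuo characterized the revenue-optimal bank account mechanisms in this setting: each period maximizes an ironed virtual welfare, and one further condition determines the utility left to the buyers. Their argument solves a concave program for every period and balance, and links these programs by sensitivity analysis.

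In this paper, we obtain both directions of the characterization from one linear program and one identity. The proof needs no value functions, no derivatives and no separate ironing step. The identity also corrects one coefficient of the published virtual value, and a two-period example shows that the correction is necessary.
\end{abstract}

\section{Introduction}

A seller who meets the same buyers repeatedly can let today's auction depend on yesterday's bids. This can beat the repetition of Myerson's auction \cite{Mye81} by an unbounded factor, even when values are independent and no buyer may end up with negative utility \cite{PPPR16}. We refer to \cite{BV19} for a survey of dynamic mechanism design.

Ashlagi, Daskalakis and Haghpanah \cite{ADH16} and Mirrokni, Paes Leme, Tang and Zuo \cite{MPTZ16,MPTZ20} summarize the history by one number per buyer. In the \emph{bank account mechanisms} of the latter authors, this number is a balance of accumulated utility. The same authors then described the optimal mechanisms of this class. Their main theorem \cite[Theorem 3.8]{MPTZ19} says that a bank account mechanism is optimal exactly when two conditions hold. Every period must maximize an ironed version of a virtual value $\alpha v-\beta\vartheta$, where $\vartheta$ is the inverse hazard rate. In addition, $\beta$ must average to at most $1$, with equality wherever the buyer's expected utility is positive.

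Their proof, the only one we know, has several stages. It defines revenue functions by backward induction and shows that they are monotone and concave. It derives the KKT conditions of each period, first without and then with the monotonicity constraints. Finally, it differentiates the optimal values with respect to the balances and the expected utilities.

In this paper, we replace these stages by a single use of linear programming duality. The statement needs one correction. The coefficient $\alpha$ printed in \cite{MPTZ19} uses the marginal revenue of the balance at the buyer's own value, whereas the right quantity is its average over higher values. With the printed coefficient the theorem is false (Section~\ref{sec:example}). The form of the virtual value, the coefficient $\beta$, the notion of ironing and the condition on $\beta$ are unchanged.

Section~\ref{sec:structure} contains the whole proof for finite supports, which is the setting of the programs and of the ironing formula in \cite{MPTZ19}. Section~\ref{sec:coeff} compares our coefficients with theirs. Two appendices, not needed for that proof, cover other payment rules and distributions with densities. For densities we obtain the ironed welfare as a linear functional, and we do not claim that it has a pointwise formula. We do not treat the approximation scheme of \cite{MPTZ19}.

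\paragraph{Techniques}
We use two ideas. First, the rule that a mechanism sees the past only through the balances can be dropped at no cost, because averaging over pasts restores it. This is an instance of the Markovian projection of Derman and Strauch \cite{DS66} and Gy\"ongy \cite{Gyo86}. What remains is a linear program over histories, in the spirit of \cite{PPPR16}.

Second, the Lagrangian of this program separates once the future multipliers are collected into a conditional expectation, the usual costate of multistage stochastic programming. Reading virtual values off a Lagrangian is the method of Cai, Devanur and Weinberg \cite{CDW16}, which Liu and Psomas \cite{LP18} extended to dynamic auctions in order to bound revenue. Ironing by multipliers on the monotonicity constraints is already in \cite[Appendix B]{MPTZ19}. Its description by partial sums also appears in \cite{BGS23}.

\section{Preliminaries}

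There are $k$ buyers and $T$ periods, with one item per period. Buyer $i$ learns his value $v_i^t$ at the start of period $t$. All values are independent, and $v_i^t$ has a known probability mass function $f_i^t$ on a finite support in $\R_+$. We write $\bv^t$ for the profile of period $t$ and $\bv^{1..t}$ for the history. An allocation $\bx$ is \emph{feasible} if $x_i\ge0$ and $\sum_i x_i\le1$.

A \emph{line} of buyer $i$ in period $t$ is a choice of $(\bv^{1..t-1},v^t_{-i})$. Along a line only $v=v_i^t$ varies, so there we drop the indices and the other arguments. We write $\E_i$ for the expectation over $v$, and $\low$ for the lowest value. The next higher and next lower values are $v^+$ and $v^-$. The inverse hazard rate is\footnote{For a density it is $(1-F(v))/f(v)$. The definition printed in \cite{MPTZ19} has an extra factor $v$, but the identity $\E_i[r]=\E_i[\vartheta x]$ used there requires the definition given here.}
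\[
\vartheta(v)=(v^+-v)\,\frac{\sum_{w>v}f(w)}{f(v)},\qquad \vartheta=0\text{ at the highest value.}
\]

\subsection{Bank Account Mechanisms}

A bank account mechanism starts from the balance $\bb^0=\boldsymbol 0$. Given a period $t$, a balance $\bb\in\R_+^k$ and bids $\bv$, it chooses a feasible allocation $\bx^t(\bv,\bb)$, payments $p_i^t(\bv,\bb)$ and a new balance $\bb^t(\bv,\bb)$. With $u_i^t=v_ix_i^t-p_i^t$, it must satisfy the following \emph{basic constraints}.
\begin{itemize}
\item[(IC)] The allocation $x_i^t$ is nondecreasing in $v_i$, and utilities obey the envelope formula
\[
u(v)=u(\low)+r(v),\qquad r(v)=\sum_{w<v}(w^+-w)\,x(w).
\]
\item[(BI)] The expected utility $\E_i[u_i^t(\bv,\bb)]=\xi_i^t(v_{-i})$ is nonnegative and does not depend on $\bb$.
\item[(BU)] The new balance satisfies $0\le b_i^t(\bv,\bb)\le b_i+u_i^t(\bv,\bb)$.
\end{itemize}
The \emph{rent} $r$ is the integral of the allocation when bids are rounded down to the support. This is the form of incentive compatibility used in the programs of \cite{MPTZ19}. Appendix~\ref{app:pay} allows every truthful payment rule.

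A mechanism is \emph{optimal} if it maximizes expected revenue among bank account mechanisms. The passage from this class to all dynamic auctions is an earlier, separate reduction, which \cite[Lemma 2.1]{MPTZ19} quotes from \cite{MPTZ20}. We neither use it nor reprove it.

\section{The Structure of the Optimum}\label{sec:structure}

We begin with the notion of ironing from \cite[Definition 3.1]{MPTZ19}. As in Appendix B of that paper, dominance means that virtual value is moved only from lower to higher values.

\begin{definition}[Ironing]\label{def:iron}
Let $\bx$ be an allocation rule and $\phi_i$ virtual values, all functions of $\bv^{1..t}$. We say that $\bx$ \emph{maximizes the ironed virtual welfare} if there are functions $\tilde\phi_i$ such that, at every history, $\bx$ maximizes $\sum_i\tilde\phi_ix_i$ among feasible allocations, and the following hold on every line.
\begin{itemize}
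\item \emph{Monotonicity:} $x$ is nondecreasing.
\item \emph{Limited transfer:} $\tilde\phi$ and $\phi$ have the same mean on each level set of $x$.
\item \emph{First order dominance:} $H(v):=\sum_{w\le v}f(w)\big(\phi(w)-\tilde\phi(w)\big)\ge0$ for all $v$.
\end{itemize}
\end{definition}

Our goal is the following statement, which Theorem~\ref{thm:main} makes precise.

\begin{theorem}[Informal]
A bank account mechanism is optimal if and only if every period maximizes an ironed virtual welfare and no change in the expected utilities is profitable at the margin.
\end{theorem}

\subsection{One program for all periods}

A \emph{plan} consists of feasible allocations $\bx^t(\bv^{1..t})$ and numbers $\xi_i^t(v_{-i}^t)\ge0$. It determines the rents $r_i^t$ as in (IC), and we put
\[
u_i^t=\xi_i^t+r_i^t-\E_i[r_i^t],\qquad
c_i^t=\sum_{s<t}u_i^s+\xi_i^t-\E_i[r_i^t],\qquad
\Rev=\sum_{t,i}\E\big[v_i^tx_i^t-\xi_i^t\big].
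\]
Thus $c_i^t$ is constant on each line, and it is the cumulative utility of the lowest value there. All these quantities are linear in the plan. Call a plan \emph{valid} if on every line
\begin{equation}\label{eq:valid}
c\ge0\qquad\text{and}\qquad x(v^+)-x(v)\ge0\ \text{ for all $v$ below the highest value.}
\end{equation}

\begin{lemma}[Linear program]\label{lem:lp}
Every bank account mechanism induces a valid plan with the same revenue. Conversely, the revenue of every valid plan is attained by a bank account mechanism.
\end{lemma}

\begin{proof}
Run a mechanism along each history. By (IC) and (BI), its utilities and revenue are those of the resulting plan. By (BU), $0\le b_i^t\le\sum_{s\le t}u_i^s$, and taking $v_i^t=\low$ gives $c_i^t\ge0$.

Conversely, take a valid plan and put $S_i^t=\sum_{s\le t}u_i^s=c_i^t+r_i^t\ge0$. Starting from $\bb^0=\boldsymbol0$, define recursively
\[
(\hat x_i^t,\hat u_i^t)(\bv,\bb)=\E\big[(x_i^t,u_i^t)(\bv^{1..t-1},\bv)\,\big|\,\bb^{t-1}=\bb\big],
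\qquad
b_i^t=b_i^{t-1}+\hat u_i^t(\bv^t,\bb^{t-1}),
\]
and charge $v_i\hat x_i^t-\hat u_i^t$. The weights of this average do not depend on $\bv$. It therefore preserves feasibility, (IC), the equation $\E_i[u_i^t]=\xi_i^t$ and the expected revenue.

For (BU), we show by induction that $b_i^t=\E[S_i^t\mid\bb^t]$. This is trivial for $t=0$. If it holds for $t-1$, then the independence of $\bv^t$ from the past gives
\[
b_i^t=\E\big[S_i^{t-1}+u_i^t\,\big|\,\bb^{t-1},\bv^t\big]=\E\big[S_i^t\,\big|\,\bb^{t-1},\bv^t\big]\ge0 .
\]
Since $\bb^t$ is a function of $(\bb^{t-1},\bv^t)$, conditioning on $\bb^t$ completes the induction. At balances that are never reached, allocate nothing, pay each buyer $\xi_i^t$ and leave the balance unchanged.
\end{proof}

\subsection{The Lagrangian and the virtual values}

Attach a number $\lambda_i^t\ge0$ to each line, and define
\begin{equation}\label{eq:gamma}
\gamma_i^t=\E\Big[\sum_{s>t}\lambda_i^s\,\Big|\,\bv^{1..t}\Big],
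\qquad
\beta_i^t=\lambda_i^t+\E_i[\gamma_i^t].
\end{equation}
Note that $\beta$ is constant on each line. Let $\bar\gamma(v)$ be the conditional mean of $\gamma$ over the values above $v$ on the line, with $\bar\gamma=0$ at the highest value. The \emph{virtual value} is
\begin{equation}\label{eq:phi}
\phi(v)=v-\big(\beta-\bar\gamma(v)\big)\vartheta(v)=\alpha(v)\,v-\beta\,\vartheta(v),
\qquad
\alpha(v)=1+\frac{\bar\gamma(v)\vartheta(v)}{v}.
\end{equation}
At $v=0$ we use the first expression. Observe that $\phi$ is an affine combination of Myerson's virtual value $v-\vartheta$, with weight $\beta-\bar\gamma$, and the value $v$.

Attach also a number $H(v)\ge0$ to each monotonicity constraint in \eqref{eq:valid}. Put $H=0$ at the highest value and $H(\low^-)=0$, and let
\begin{equation}\label{eq:tilde}
\tilde\phi(v)=\phi(v)-\frac{H(v)-H(v^-)}{f(v)} .
\end{equation}
This is the relation between $\tilde\phi$ and $H$ in Definition~\ref{def:iron}, solved for $\tilde\phi$.

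\begin{lemma}[Separation]\label{lem:id}
Every plan satisfies
\begin{equation}\label{eq:id}
\Rev+\sum_{t,i}\E\Big[\lambda_i^tc_i^t+\sum_wH_i^t(w)\big(x_i^t(w^+)-x_i^t(w)\big)\Big]
=\sum_{t,i}\E\big[\tilde\phi_i^tx_i^t+(\beta_i^t-1)\xi_i^t\big].
\end{equation}
\end{lemma}

\begin{proof}
Since $u_i^s$ depends only on $\bv^{1..s}$, we have
$\sum_t\E[\lambda_i^t\sum_{s<t}u_i^s]=\sum_s\E[\gamma_i^su_i^s]$.
So, apart from the terms in $H$, the left side of \eqref{eq:id} collects from each line the amount
\begin{equation}\label{eq:line}
\E_i[vx-\xi+\gamma u]+\lambda\,(\xi-\E_i[r])=\E_i\big[vx-(\beta-\gamma)r\big]+(\beta-1)\xi ,
\end{equation}
weighted by the probability of the line. Here we substituted $u=\xi+r-\E_i[r]$. Exchanging two sums gives
\[
\E_i[(\beta-\gamma)r]=\sum_w(w^+-w)\,x(w)\sum_{v>w}f(v)\big(\beta-\gamma(v)\big)=\E_i\big[(\beta-\bar\gamma)\vartheta x\big].
\]
Hence \eqref{eq:line} equals $\E_i[\phi x]+(\beta-1)\xi$. Finally, the terms in $H$ add up to
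$\sum_v(H(v^-)-H(v))\,x(v)=\E_i[(\tilde\phi-\phi)x]$.
\end{proof}

\subsection{The characterization}

\begin{theorem}[Formal]\label{thm:main}
A bank account mechanism satisfying the basic constraints is optimal if and only if there are multipliers $\lambda_i^t\ge0$, vanishing wherever $c_i^t>0$, for which the following hold.
\begin{enumerate}
\item[(i)] In every period, the allocation maximizes the ironed virtual welfare for the virtual values $\phi=\alpha v-\beta\vartheta$ of \eqref{eq:phi}.
\item[(ii)] For all $i$, $t$ and $v_{-i}^t$,
\[
\E[\beta_i^t\mid v_{-i}^t]=1,\qquad\text{or}\qquad \xi_i^t(v_{-i}^t)=0\ \text{ and }\ \E[\beta_i^t\mid v_{-i}^t]\le1 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lp}, the mechanism is optimal if and only if its plan maximizes $\Rev$ over the polyhedron of plans subject to \eqref{eq:valid}. By linear programming duality \cite{Sch86}, this holds if and only if the constraints \eqref{eq:valid} have nonnegative multipliers, zero on the slack constraints, for which the plan maximizes the Lagrangian over all plans. Dividing each multiplier by the probability of its line, we may take the Lagrangian to be the left side of \eqref{eq:id}.

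On the right side of \eqref{eq:id}, each vector $\bx^t(\bv^{1..t})$ and each number $\xi_i^t(v_{-i}^t)\ge0$ can be chosen separately. The allocations are maximizers exactly when they maximize $\sum_i\tilde\phi_i^tx_i^t$ at every history. The numbers $\xi$ are maximizers exactly when (ii) holds.

It remains to translate the conditions on $H$. The condition $H\ge0$ is first order dominance. The other conditions say that $H$ vanishes at the highest value and wherever $x(v^+)>x(v)$, that is, at the top of each level set of $x$. These level sets are consecutive intervals, so this is limited transfer.
\end{proof}

\section{The Meaning of the Coefficients}\label{sec:coeff}

The proof is now complete. This section relates its coefficients to those of \cite{MPTZ19}, which are defined through continuation revenues.

\subsection{The marginal revenue of a balance}

Fix $\xi$. Let $g^t(\bb)$ be the largest expected revenue that a bank account mechanism with these expected utilities can earn after period $t$, starting from the balance $\bb$.

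\begin{lemma}\label{lem:grad}
Let $\lambda$ be as in Theorem~\ref{thm:main}. At every history $\bv^{1..t}$, the vector $\boldsymbol\gamma^t=(\gamma_i^t)_i$ is a supergradient of $g^t$ at the current balance $\bb^t$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:id} to the periods that follow this history, with the same $\lambda$ and $H$. An opening balance $\bb$ adds $b_i$ to every $c_i^s$, and so adds $\boldsymbol\gamma^t\cdot\bb$ to both sides. The multiplier terms on the left are nonnegative. Hence $g^t(\bb)\le\boldsymbol\gamma^t\cdot\bb+C$, where $C$ is the maximum of the original right side over allocations.

The mechanism's own continuation attains this bound at $\bb=\bb^t$. Its allocations maximize the right side, and its terms in $H$ vanish. Its slacks computed from $\bb^t$ lie between $0$ and the original $c_i^s$, so its terms in $\lambda$ vanish too.
\end{proof}

Thus $\gamma_i$ is the quantity written $g_i(\Delta\bb+\bb)$ in \cite{MPTZ19}, and $\beta$ is their $\beta$. (Their $\lambda$ is ours times $f(v_{-i})$.) Conversely, their sensitivity analysis selects supergradients by the recursion $\gamma_i^{t-1}=\E[\lambda_i^t+\gamma_i^t\mid\bv^{1..t-1}]$ with $\gamma_i^T=0$, whose solution is \eqref{eq:gamma}.

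The virtual values of an optimal mechanism can also be taken to depend on the past only through the balance, as they do in \cite{MPTZ19}. To see this, average $\lambda^t$, $\gamma^t$ and $H^t$ over the pasts that lead to the same $\bb^{t-1}$. These pasts share their allocation rule and their balance update, and $\beta$, $\phi$ and $\tilde\phi$ are affine in the averaged quantities. So (i), (ii) and the conclusion of Lemma~\ref{lem:grad} are preserved.

\subsection{Why $\alpha$ must be corrected}\label{sec:example}

The coefficient printed in \cite{MPTZ19} is $\alpha=1+g_i$. It comes from the step $\partial r(v)/\partial x(v)=v$ in their Appendix A.2. However, raising $x(v)$ increases the rents of the values above $v$, and not the rent of $v$. The following example shows that the difference matters.

There are one buyer and two periods. Values lie in $\{1,2\}$, with $\Pr[v^1=2]=4/7$ and $\Pr[v^2=2]=2/3$. Then $\vartheta^1(1)=4/3$ and $\vartheta^2(1)=2$, with or without the extra factor $v$. Consider the mechanism that always serves the value $2$ and deposits all utility. It serves the value $1$ with probability $2/3$ in period 1, and with probability $\min\{1,3b/2\}$ in period 2. Let $\xi^1=8/21$ and $\xi^2=0$. The balance after period 1 is $0$ if $v^1=1$ and $2/3$ if $v^1=2$, and $c=0$ on every line.

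Take $\lambda^1=9/14$, and take $\lambda^2=1/2$ if $v^1=1$ and $\lambda^2=1/4$ if $v^1=2$. Then $\beta^1=1$ and $\E[\beta^2]=5/14$, so (ii) holds. The value $2$ has $\phi=2$ in both periods, while
\[
\phi^1(1)=1-\tfrac34\cdot\tfrac43=0,\qquad
\phi^2(1)=1-2\lambda^2=\begin{cases}0&\text{if }v^1=1,\\ 1/2&\text{if }v^1=2.\end{cases}
\]
So (i) holds with $\tilde\phi=\phi$, and the mechanism is optimal.

Now test the printed statement. Since $\xi^1>0$, it requires $\beta^1=1$. Here $g^1(b)=4/3+\min\{1/3,b/2\}$, and every supergradient of $g^1$ at $0$ is at least $1/2$. The printed virtual value of $v^1=1$ is therefore at least $3/2-4/3>0$. This value is alone in its level set, so ironing cannot change that number. A maximizer would serve it with probability $1$, but the optimal mechanism serves it with probability $2/3$.

\appendix

\section{Other Truthful Payment Rules}\label{app:pay}

On a finite support, a rule is truthful if and only if, on every line,
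\[
u(w^+)-u(w)=(w^+-w)\,y(w)\qquad\text{with}\qquad x(w)\le y(w)\le x(w^+).
\]
These are the incentive constraints between adjacent values, and summing them gives the others. The envelope formula in (IC) is the choice $y=x$. Suppose now that every choice is allowed. Add $y$ to the plan as a free variable, put $r(v)=\sum_{w<v}(w^+-w)y(w)$, and replace monotonicity by the two inequalities above. Lemma~\ref{lem:lp} and equation \eqref{eq:line} are unchanged, and
\[
\E_i[(\beta-\gamma)r]=\sum_wD(w)y(w),\qquad\text{where } D=f\vartheta\,(\beta-\bar\gamma).
\]

Let $\delta(w)\ge0$ and $\eta(w)\ge0$ be the multipliers of $y(w)\ge x(w)$ and $y(w)\le x(w^+)$. The Lagrangian has a maximum in $y$ exactly when $\delta-\eta=D$. Equivalently, $\delta=D_++H$ and $\eta=D_-+H$ for some $H\ge0$, where $D_\pm=\max\{\pm D,0\}$. The coefficient of $x(v)$ is then $f(v)v-\delta(v)+\eta(v^-)$. This is $f(v)\tilde\phi(v)$, with $\tilde\phi$ as in \eqref{eq:tilde} and
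\[
\phi(v)=v-\frac{D_+(v)-D_-(v^-)}{f(v)},\qquad D(\low^-)=0 .
\]
Complementary slackness says that $H(w)=0$ if $x(w)<x(w^+)$, that $y(w)=x(w)$ if $D(w)>0$, and that $y(w)=x(w^+)$ if $D(w)<0$.

Hence Theorem~\ref{thm:main} holds with this $\phi$ and these two extra conditions on $y$. When $D\ge0$, the virtual value is again \eqref{eq:phi}. This is the case in Section~\ref{sec:example}, so that mechanism remains optimal in the larger class.

\section{Distributions with Densities}\label{app:cont}

Suppose that each value has a finite mean and a positive density on an interval of $\R_+$ with least element $\low$. Now $r(v)=\int_{\low}^vx$ and $\vartheta=(1-F)/f$, and (IC) is equivalent to truthfulness \cite{Mye81}. All rules are Borel. We take $\xi$ integrable, since otherwise the revenue is $-\infty$. Let $K=\sum_{t,i}\E[v_i^t]$, so that $c_i^t\ge-K$ for every plan. Call $\lambda\ge0$ \emph{admissible} if $\E[\lambda_i^t(1+\sum_{s<t}v_i^s)]<\infty$ for all $i$ and $t$.

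\begin{theorem}\label{thm:cont}
A bank account mechanism is optimal if and only if there is an admissible $\lambda$ such that $\lambda c=0$ and (ii) hold almost surely, and
\begin{enumerate}
\item[(i$'$)] each $\bx^t$ maximizes $\ell(\bx)=\E[\sum_i\phi_i^tx_i]$ among feasible monotone rules.
\end{enumerate}
\end{theorem}

Only the existence of $\lambda$ needs a new argument. We obtain it by moving singular multipliers backward in time, an idea due to Rockafellar and Wets \cite{RW78}. We use two standard facts.
\begin{itemize}
\item A finite concave function on a normed space that is bounded below on a ball has a continuous supergradient at the center \cite[Chapter I]{ET76}.
\item A positive functional on $L^\infty$ of a probability space is the sum of an integral against a nonnegative $L^1$ function and a positive functional $\sigma$ with the following property. There are events $A_n$ with $\Pr[A_n]\to0$ such that $\sigma(z)=\sigma(z1_{A_n})$ for all $z$ and $n$ \cite{YH52}.
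\end{itemize}

\begin{proof}
Lemma~\ref{lem:lp} holds with regular conditional distributions, even if $c\ge0$ only almost surely. On the null set of pairs $(\bb,v_{-i})$ where (BU) would fail, allocate nothing to buyer $i$, pay him $\xi_i^t$ and keep his balance. For admissible $\lambda$, the proof of Lemma~\ref{lem:id} with $H=0$ gives
\begin{equation}\label{eq:idc}
\Rev+\sum_{t,i}\E[\lambda_i^tc_i^t]=\sum_{t,i}\E\big[\phi_i^tx_i^t+(\beta_i^t-1)\xi_i^t\big].
\end{equation}
Fubini's theorem applies because the products of a multiplier with $\xi$ are nonnegative and all other terms are integrable.

If the conditions of the theorem hold, the mechanism maximizes the right side of \eqref{eq:idc} among monotone plans, and that maximum is its revenue. Every valid plan has revenue at most its own right side. This proves sufficiency.

For necessity, let $z=(z_i^t)$ range over essentially bounded functions of the lines. Let $\pi(z)$ be the supremum of $\Rev$ over monotone plans with $c\ge z$ almost surely, so that $\pi(0)=\OPT$. The function $\pi$ is concave, nonincreasing and at most $K$. Adding a constant to $\xi_i^1$ adds it to every $c_i^t$, so $\pi(z)\ge\OPT-k\|z\|_\infty$. A supergradient at $0$ therefore gives positive functionals $\lambda_i^t$ with
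\begin{equation}\label{eq:sup}
\Rev(P)+\sum_{t,i}\lambda_i^t(z_i^t)\le\OPT\qquad\text{for all monotone plans $P$ and bounded $z\le c(P)$.}
\end{equation}

We make these functionals integrable, for each $i$ and for $t=T,\dots,1$ in turn. Suppose that $\lambda_i^s$ is integrable for $s>t$, and let $\sigma$ and $A_n$ come from the decomposition of $\lambda_i^t$. Given $P$ and $z\le c(P)$, form $P_n$ by setting $x_i^t=0$ on the lines in $A_n$. This plan is monotone, and $\Rev(P_n)\to\Rev(P)$. The slacks $c_i^s$ with $s\ge t$ are the only ones that change, and they change only on $A_n$. There we have
\[
c_i^t(P_n)=\sum_{s<t}u_i^s+\xi_i^t\ge z_i^{t-1}\quad(\text{with }z_i^0=0),\qquad c_i^s(P_n)\ge-K\quad(s>t).
\]
Apply \eqref{eq:sup} to $P_n$, after replacing $z_i^t$ by $z_i^{t-1}$ and each later $z_i^s$ by $-K$ on $A_n$. As $n\to\infty$, the integral terms converge to their values at $z$, while the term in $\sigma$ equals $\sigma(z_i^{t-1})$. So \eqref{eq:sup} remains true if we remove $\sigma$ from $\lambda_i^t$ and add its restriction to $\lambda_i^{t-1}$, or discard it when $t=1$.

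Once all multipliers are integrable, take $z=\min\{c,N\}$ and let $N\to\infty$. By monotone convergence, $\Rev+\sum_{t,i}\E[\lambda_i^tc_i^t]\le\OPT$ for every monotone plan. The plans that give every item to one buyer show that $\lambda$ is admissible. The plan of an optimal mechanism must have $\lambda c=0$ almost surely, and so it maximizes \eqref{eq:idc} among monotone plans. Varying $\bx^t$ gives (i$'$), and varying $\xi$ gives (ii).
\end{proof}

\paragraph{Ironing}
Consider the bounded Borel maps from the histories $\bv^{1..t}$ to $\R^k$, with the supremum norm. Let $\mathcal M$ be the closed cone of monotone maps and $\mathcal F$ the closed convex set of feasible ones. The constant $1/(k+1)$ lies in $\mathcal M$ and in the interior of $\mathcal F$. Hence the normal cone of $\mathcal M\cap\mathcal F$ at $\bx^t$ is the sum of the two normal cones \cite[Chapter I]{ET76}. That is, (i$'$) holds if and only if there is a bounded linear functional $\tilde\ell$ such that
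\[
\bx^t\text{ maximizes }\tilde\ell\text{ over all of }\mathcal F,\qquad
\tilde\ell\ge\ell\text{ on }\mathcal M,\qquad
\tilde\ell(\bx^t)=\ell(\bx^t).
\]

This functional is the ironed virtual welfare, and it satisfies Definition~\ref{def:iron} in integrated form. Let $A$ be a Borel set of lines of buyer $i$, and test with maps supported on coordinate $i$. The maps $\pm1_A$ and $1_A1_{\{v>w\}}$ are monotone, so $\tilde\ell\le\ell$ at $1_A1_{\{v\le w\}}$. This is first order dominance. For Lipschitz $\psi$ and small $\varepsilon$, the maps $\bx^t\pm\varepsilon1_A\psi(x_i^t)$ are monotone, so $\tilde\ell=\ell$ at $1_A\psi(x_i^t)$. This is limited transfer.

\end{document}
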